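\documentclass[a4paper,11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\w}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fC}{\mathfrak{C}}
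\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Nt}{N_{\rm test}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}

\title{Sharp Minimax Rates for Classifying Mean-Field Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle is taken from a mean-field system of size $\Nt$ belonging to one of $K$ classes, and its path is recorded with time step $\Delta$. Its class has to be predicted from labelled systems of $N$ particles. For bounded Lipschitz interactions on the real line, Denis, Dion-Blanc and Liu obtained the excess risk $N^{-1/6+\varepsilon}+\Nt^{-1}$, with two training systems per class and $\Delta=O(1/N)$. We show that the minimax excess risk in their model is of exact order $N^{-1/3}+\Delta^{1/2}+\Nt^{-1}$, and that one training system per class is enough.

More generally, for interactions on $\R^d$ that are $s$-H\"older in the first variable and only measurable in the second, the minimax excess risk is of order $N^{-s/(2s+d)}+\Delta^{(s\wedge1)/2}+\Nt^{-1}$. This holds for all values of the parameters, with no logarithmic factor. The rate is attained by a closed-form classifier that does not depend on $s$. The proof combines the time analyticity of the McKean--Vlasov flow with an entropy argument that applies directly to dependent particles.
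\end{abstract}

\section{Introduction}\label{sec:intro}

In an interacting particle system (IPS), the motion of each agent carries some information about the rule that drives the whole population. Denis, Dion-Blanc and Liu \cite{DDL} recently asked how well this information can be used for supervised classification: after observing systems of $K$ known types, one must recognize the type of a new system from the path of a single particle. The training paths are dependent, and the unknown interaction is a function of two positions. It is therefore natural to expect slower rates than for independent diffusions, and the rate obtained in \cite{DDL} is indeed slower.

In this work we determine the minimax rate of this problem. It turns out that neither the dependence nor the second variable has any effect on the rate in the training size.

\paragraph{Model.}
Given a kernel $b:\R^d\times\R^d\to\R^d$ and independent Brownian motions $W^1,\dots,W^N$, the system of size $N$ is
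\begin{equation}\label{eq:sys}
\dd X^n_t=\frac1N\sum_{n'=1}^N b(X^n_t,X^{n'}_t)\,\dd t+\dd W^n_t,\qquad X^n_0=x_0,\quad t\in[0,1],\quad 1\le n\le N.
\end{equation}
Writing $b[x,\mu]:=\int b(x,y)\mu(\dd y)$, its mean-field limit is the McKean--Vlasov equation
\begin{equation}\label{eq:mkv}
\dd\xi_t=b[\xi_t,\mu_t]\,\dd t+\dd W_t,\qquad \xi_0=x_0,\qquad \mu_t=\mathrm{Law}(\xi_t).
\end{equation}
The label $Y$ is uniform on $\cY=\{1,\dots,K\}$, $K\ge2$, and a system of class $k$ has an unknown kernel $b_k$.

\paragraph{Related literature.}
The closest work is \cite{DDL}, where $d=1$ and the kernels are bounded and Lipschitz. With two independent training systems per class and $\Delta=O(1/N)$, a spline plug-in rule is shown there to have excess risk $O(N^{-1/6+\varepsilon}+\Nt^{-1})$ \cite[Corollary~5.2]{DDL}. We know of no other rate, and of no lower bound, for this model.

More is known for independent paths. For scalar time-homogeneous diffusions with bounded $s$-H\"older drifts and unit diffusion coefficient, the rate $N^{-s/(2s+1)}\exp(\sqrt{c\log N})$ is proved in \cite{DDET}, and minimax questions are studied in \cite{EM25}. A multivariate extension, with a loss of $N^{\varepsilon}$, is given in \cite{ZFL}. Faster rates under separation or margin conditions are studied in \cite{GGM} for the white noise model, in \cite{EM26} for scalar diffusions and in \cite{MR} for Ornstein--Uhlenbeck processes.

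Concerning estimation in an IPS, \cite{DMH} estimates the drift as a function of time and space, and \cite{BPZ} treats kernels of convolution type. For kernels $G(x)+F(x-y)$ on the torus, continuous observations and $s>3d/2$, the rate $N^{-s/(2s+d)}$ is reached in \cite{YCY}. There the unknown functions have $d$ variables by assumption. For a general kernel, the bounds of \cite{YCY} involve the entropy of a class of functions of $2d$ variables.

We borrow several tools. Averaging Bayesian predictive densities is the progressive mixture rule of Barron, Catoni and Yang, see \cite{YB,Cat}. The log-determinant bound for Gaussian priors is that of \cite{SKF}. The global entropy estimate for an IPS goes back to \cite{JW,Jab}, and the sharp local one is due to Lacker \cite{Lac23}. Time analyticity is a classical property of semilinear parabolic equations, see \cite{Hen}.

\paragraph{Our contribution.}
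We allow any dimension $d\ge1$, and kernels that are $s$-H\"older in $x$, for any $s>0$, and measurable in $y$. Set
\begin{equation}\label{eq:rate}
r_s(N,\Delta,\Nt):=N^{-s/(2s+d)}+\Delta^{(s\wedge1)/2}+\Nt^{-1}.
\end{equation}
\begin{enumerate}[label=$\roman*)$]
\item From one system per class, we build an explicit classifier whose excess risk is at most a constant times $r_s$ (Theorem~\ref{theo:upper}). It uses no knowledge of the regularity or of the size of the kernels.
\item We prove a matching lower bound for each of the three terms (Theorem~\ref{theo:lower}). Under the exact assumptions of \cite{DDL}, the minimax rate is thus $N^{-1/3}+\Delta^{1/2}+\Nt^{-1}$. The term in $N$ does not improve if the classes are only required to be at a small fixed distance from each other.
\item As a by-product, the rate $N^{-1/6}$ of \cite[Corollary~4.4]{DDL} for the estimation of the kernel is improved to $N^{-1/3}$ (Corollary~\ref{coro:drift}).
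\end{enumerate}
Three facts explain the gain. The mean-field law depends on $b$ only through $(t,x)\mapsto b[x,\mu_t]$, which is analytic in $t$ and is therefore no harder to learn than a function of $x$. The whole training system is within a bounded relative entropy of an independent sample. Finally, estimating the density of each class avoids the change of measure between classes that causes the factor $N^\varepsilon$ in \cite{DDL}.

\paragraph{Organization of the paper.}
Section~\ref{sec:maths} collects the properties of the model. Section~\ref{sec:classif} reduces classification to density estimation on path space, which is carried out in Section~\ref{sec:inference}. The minimax rates are stated in Section~\ref{sec:rates} and discussed in Section~\ref{sec:concl}. All proofs are in Section~\ref{sec:proofs}.

\section{Mathematical model}\label{sec:maths}

We first define the classes of kernels. We then state the two properties of the model that we need: propagation of chaos and regularity in time.

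\subsection{Model and assumptions}

Let $s>0$ and $r=\lceil s\rceil-1$. For a vector-valued function $f$ on a Euclidean space, $\|f\|_{C^s}$ is the smallest $A$ such that $|\partial^\alpha f|\le A$ for $|\alpha|\le r$, and $|\partial^\alpha f(x)-\partial^\alpha f(x')|\le A|x-x'|^{s-r}$ for $|\alpha|=r$ and all $x,x'$. For $L>0$, let
\[
\cB(s,L):=\Big\{b\text{ Borel}:\ \sup_{y}\|b(\cdot,y)\|_{C^s(\R^d)}\le L\Big\}\ \supset\ 
\cB^\circ(s,L):=\big\{b:\ \|b\|_{C^s(\R^{2d})}\le L\big\}.
\]

\begin{ass}\label{ass:b}
The vector $\bb=(b_1,\dots,b_K)$ belongs to $\cB(s,L)^K$.
\end{ass}

The class considered in \cite{DDL} consists of the $L$-Lipschitz kernels bounded by $b_{\max}$, with $d=1$. It lies between $\cB^\circ(1,L\wedge b_{\max})$ and $\cB(1,L\vee b_{\max})$. All these classes are invariant under translation, so we take $x_0=0$.

For a bounded Borel kernel $b$, equations \eqref{eq:sys} and \eqref{eq:mkv} have weak solutions on any finite horizon, and these are unique in law. This follows from Girsanov's theorem for \eqref{eq:sys}; see \cite{Lac18} for \eqref{eq:mkv}. Let $\W$ be the Wiener measure on $\Omega=\mathcal C([0,1],\R^d)$. We write $P^{b,N}$ for the law of the system, $\nu^{b,N}$ for the law of one of its particles, $\mu^b$ for the law of $\xi$, and
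\[
\beta^b(t,x):=b[x,\mu^b_t],\qquad p^b:=\frac{\dd\mu^b}{\dd\W}.
\]
We use the relative entropy $\KL$, the distance $\TV(P,P')=\frac12\|P-P'\|_1$, and the Hellinger distance $\dH(p,p')=\|\sqrt p-\sqrt{p'}\|_{L^2(\W)}$. The letters $\fC$ and $\fc$ stand for positive constants that depend only on $(d,s,L,K)$ and need not be the same at each occurrence.

\subsection{Propagation of chaos}

\begin{proposition}\label{prop:chaos}
Let $b$ be Borel with $|b|\le\ell\le L$, let $N\ge1$, and set $b_{(N)}(x,y):=\frac1Nb(x,x)+(1-\frac1N)b(x,y)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\KL\big(P^{b,N}\,|\,(\mu^b)^{\otimes N}\big)\le\fC\ell^2$;
\item $\TV\big(\nu^{b,N},\mu^{b_{(N)}}\big)\le\fC\ell^2/N$;
\item $\TV\big(\nu^{b,N},\mu^{b}\big)\le\fC/N$.
\end{enumerate}
\end{proposition}

These estimates are essentially known \cite{JW,Jab,Lac23}. We derive them in Section~\ref{proofs:maths} because the dependence on $\ell$ matters for our lower bound.

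\subsection{Regularity in time}

\begin{proposition}\label{prop:analytic}
Let $b$ be Borel with $|b|\le L$. For $t>0$, $\mu^b_t$ has a density $q_t$. The map $t\mapsto q_t\in L^1(\R^d)$ is real analytic on $(0,1]$, and
\[
\|\partial_t^r q_t\|_{1}\le \fC^{r+1}\,r!\;t^{-r},\qquad r\ge0,\quad t\in(0,1].
\]
\end{proposition}

If $b\in\cB(s,L)$, then $\|b[\cdot,q]\|_{C^s}\le L\|q\|_1$ for every $q\in L^1$. Hence $t\mapsto\beta^b(t,\cdot)$ is analytic with values in $C^s$, however rough $b$ is in its second variable.

\section{Classification procedure}\label{sec:classif}

In this section we specify the observations and the criteria, and we bound the excess risk of a plug-in rule by the errors of $K$ density estimators.

\subsection{Statistical setting}

\paragraph*{Observations.}
Paths are recorded at the times $t_m=m\Delta$, $0\le m\le M$, with $\Delta=1/M$. The learning sample $\mathcal D_N$ consists of $K$ independent systems of size $N$, one from each class. The test path $Z$ is one particle of an independent system of size $\Nt$ with kernel $b_Y$. An \emph{empirical classifier} $\w g$ is a measurable function of $\mathcal D_N$ and $(Z_{t_0},\dots,Z_{t_M})$ with values in $\cY$. We view it as a random map from $\Omega$ to $\cY$.

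\paragraph*{Statistical goal.}
The risk of a measurable map $g:\Omega\to\cY$ and its mean-field counterpart are
\[
\cR_{\Nt}(g):=\P(g(Z)\ne Y)=\frac1K\sum_{k=1}^K\nu^{b_k,\Nt}(g\neq k),\qquad
\cR(g):=\frac1K\sum_{k=1}^K\mu^{b_k}(g\ne k).
\]
Let $\cR^*_{\Nt}$ and $\cR^*$ be their infima over all such $g$. Both benchmarks appear in \cite{DDL}, and we treat both:
\[
\cE_1(\w g,\bb):=\E\big[\cR_{\Nt}(\w g)\big]-\cR^*_{\Nt},\qquad
\cE_2(\w g,\bb):=\E\big|\cR_{\Nt}(\w g)-\cR^*\big|.
\]
The quantity bounded in \cite[Corollary~5.2]{DDL} is $\cE_2$.

\subsection{Plug-in classifier and excess risk}

The mean-field Bayes rule maximizes $k\mapsto p^{b_k}(z)$. Let $\w p_1,\dots,\w p_K$ be probability densities with respect to $\W$, built from $\mathcal D_N$, that depend on a path only through its values on the grid. We set
\begin{equation}\label{eq:ghat}
\w g(z)\in\operatorname*{arg\,max}_{k\in\cY}\ \w p_k(z),
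\end{equation}
with ties broken in favour of the smallest label.

\begin{proposition}\label{prop:excess}
Under Assumption~\ref{ass:b}, for $i=1,2$,
\[
\cE_i(\w g,\bb)\le\frac{\fC}{\Nt}+\frac2K\sum_{k=1}^K\E\big[\dH(\w p_k,p^{b_k})\big].
\]
\end{proposition}

This combines the classical $L^1$ bound for plug-in rules \cite[Chapter~2]{DGL} with the argument of \cite[Proposition~3.1]{DDL}. Each term of the sum involves one class only.

\section{Estimation of the class densities}\label{sec:inference}

We now fix a class, drop the index $k$, and estimate $p^b$ from one system $X^1,\dots,X^N$. Section~\ref{subsec:estimator} defines the estimator and Section~\ref{subsec:rate} gives its rate.

\subsection{Nonparametric estimator}\label{subsec:estimator}

\paragraph*{Space of approximation.}
In time, we use Chebyshev polynomials on the intervals $I_j=(2^{-j-1},2^{-j}]$, which accumulate at the singular point $t=0$:
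\[
T_{j,i}(t):=\cos\big(i\arccos(2^{j+2}t-3)\big)\ \text{ on }I_j,\qquad T_{j,i}:=0\ \text{ elsewhere},\qquad i,j\ge0.
\]
In space, we use polynomials on the dyadic cubes $Q=x_Q+[0,2^{-l})^d$, where $l\ge0$ is the level and $x_Q\in2^{-l}\mathbb Z^d$. Such a cube has volume $|Q|=2^{-ld}$ and is contained in $a(Q)+[0,1)^d$ for a unique $a(Q)\in\mathbb Z^d$. We introduce the weights
\[
w_{j,i,a}:=\big[(1+j)(1+i)(1+|a|)^d\big]^3,\qquad\text{so that}\quad\sum_{j,i\ge0}\sum_{a\in\mathbb Z^d}w_{j,i,a}^{-1/2}<\infty.
\]
For integers $D,R\ge1$, let $\Lambda_{D,R}$ be the finite set of indices $\lambda=(j,i,Q,\alpha)$, with $\alpha$ a multi-index, such that
\begin{equation}\label{eq:index}
D|Q|\ge w_{j,i,a(Q)}\qquad\text{and}\qquad|\alpha|<R.
\end{equation}
Thus the spatial resolution decreases for high degrees in time, for small times, and far from the origin. For $\lambda\in\Lambda_{D,R}$ with $Q$ of level $l$, put
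\[
\varphi_\lambda(t,x):=\sqrt{D/N}\,(D|Q|)^R\;T_{j,i}(t)\,\one_Q(x)\,\big(2^l(x-x_Q)\big)^\alpha .
\]
Let $\varphi$ be the column vector of these functions. To a matrix $\Theta\in\R^{\Lambda_{D,R}\times d}$, with Frobenius norm $|\Theta|$, we associate the drift $f_\Theta:=\Theta^\top\varphi$ and the score
\[
F_\Theta(z):=\sum_{m=0}^{M-1}\Big\{f_\Theta(t_{m+1},z_{t_m})\cdot(z_{t_{m+1}}-z_{t_m})-\frac\Delta2\big|f_\Theta(t_{m+1},z_{t_m})\big|^2\Big\}.
\]
By Girsanov's theorem, $\exp F_\Theta$ is the density with respect to $\W$ of the law $P_\Theta$ of the process whose drift on $[t_m,t_{m+1})$ is $f_\Theta(t_{m+1},z_{t_m})$.

\paragraph*{Averaged ridge estimator.}
Give $\Theta$ independent standard Gaussian entries, and let $\mathsf L^{D,R}_n(z^1,\dots,z^n)$ be the expectation of $\exp\sum_{n'\le n}F_\Theta(z^{n'})$. With $\varphi_m(z):=\varphi(t_{m+1},z_{t_m})$, set
\[
G_n:=\Delta\sum_{n'\le n}\sum_{m<M}\varphi_m(z^{n'})\varphi_m(z^{n'})^\top,\qquad
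V_n:=\sum_{n'\le n}\sum_{m<M}\varphi_m(z^{n'})\big(z^{n'}_{t_{m+1}}-z^{n'}_{t_m}\big)^\top .
\]
Completing the square gives
\begin{align}
\mathsf L_n^{D,R}&=\det(I+G_n)^{-d/2}\exp\Big(\tfrac12\operatorname{tr}\big[V_n^\top(I+G_n)^{-1}V_n\big]\Big)\nonumber\\
&=\det(I+G_n)^{-d/2}\exp\Big(\max_\Theta\Big\{\sum_{n'\le n}F_\Theta(z^{n'})-\tfrac12|\Theta|^2\Big\}\Big).\label{eq:ridge}
\end{align}
The maximum is attained at the ridge estimator $(I+G_n)^{-1}V_n$. Finally, we average over $D$, $R$ and the sample size. With $\mathsf L_0:=1$,
\begin{equation}\label{eq:phat}
\mathsf L_n:=\frac1{N^2}\sum_{D,R=1}^N\mathsf L_n^{D,R},\qquad
\w p(z):=\frac1N\sum_{n=0}^{N-1}\frac{\mathsf L_{n+1}(X^1,\dots,X^n,z)}{\mathsf L_n(X^1,\dots,X^n)}.
\end{equation}
Each ratio in \eqref{eq:phat} is a probability density in $z$, hence so is $\w p$. It involves only grid values, and it depends neither on $s$ nor on $L$.

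\subsection{Convergence rate of the estimator}\label{subsec:rate}

From now on $G_N$ is evaluated at $(X^1,\dots,X^N)$. The approximation error of a deterministic $\Theta$ is measured by
\[
\mathcal A(\Theta):=\sum_{m=0}^{M-1}\int_{t_m}^{t_{m+1}}\E\big|\beta^b(t,X^1_t)-f_\Theta(t_{m+1},X^1_{t_m})\big|^2\dd t .
\]
In the following oracle inequality, the dependence between particles costs only the term $\fC/N$.

\begin{proposition}\label{prop:oracle}
Let $b$ be Borel with $|b|\le L$. For all $1\le D,R\le N$ and all $\Theta\in\R^{\Lambda_{D,R}\times d}$,
\[
\E\big[\dH^2(\w p,p^b)\big]\le2\mathcal A(\Theta)+\frac{|\Theta|^2+d\,\E\log\det(I+G_N)+4\log N+\fC}{N}.
\]
\end{proposition}

The next result shows that our space has the accuracy and the complexity of a space of $D$ piecewise polynomials on a bounded subset of $\R^d$.

\begin{proposition}\label{prop:approx}
Let $b\in\cB(s,L)$, $R=\lceil s\rceil$ and $D=\lceil N^{d/(2s+d)}\rceil$. Then
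\begin{enumerate}[label=(\alph*)]
\item there is $\Theta$ with $|\Theta|^2\le\fC D$ and $\mathcal A(\Theta)\le\fC\,(D^{-2s/d}+\Delta^{s\wedge1})$;
\item $\E\log\det(I+G_N)\le\fC D$.
\end{enumerate}
\end{proposition}

Together, the two propositions give the following theorem when $N\ge\lceil s\rceil$. For smaller $N$ it is trivial, since $\dH^2\le2$.

\begin{theo}\label{theo:density}
For all $b\in\cB(s,L)$ and $N,M\ge1$, the estimator \eqref{eq:phat} satisfies
\[
\E\big[\dH^2(\w p,p^b)\big]\le\fC\big(N^{-2s/(2s+d)}+\Delta^{s\wedge1}\big).
\]
\end{theo}

Projecting $\w p$ on the model yields an estimator of the kernel. We assess it in the integrated semi-norm of \cite{DDL},
\[
\|\psi\|_\star^2:=\frac1M\sum_{m=0}^{M-1}\int\big|\psi[x,\mu^b_{t_m}]\big|^2\mu^b_{t_m}(\dd x).
\]

\begin{corollary}\label{coro:drift}
There is an estimator $\w b$, depending on $(s,L)$, such that for all $b\in\cB(s,L)$,
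\[
\E\big[\|\w b-b\|^2_\star\big]\le\fC\big(N^{-2s/(2s+d)}+\Delta^{s\wedge1}\big).
\]
\end{corollary}

\section{Minimax rates of classification}\label{sec:rates}

Proposition~\ref{prop:excess}, Theorem~\ref{theo:density} and Jensen's inequality give the upper bound.

\begin{theo}\label{theo:upper}
Let $\w g$ be the classifier \eqref{eq:ghat} built from the estimators \eqref{eq:phat}. For all $s,L>0$, all $N,M,\Nt\ge1$ and $i=1,2$,
\[
\sup_{\bb\in\cB(s,L)^K}\cE_i(\w g,\bb)\le\fC\Big(N^{-s/(2s+d)}+\Delta^{(s\wedge1)/2}+\Nt^{-1}\Big).
\]
\end{theo}

The next theorem shows that no classifier does better, even with a richer learning sample.

\begin{theo}\label{theo:lower}
Let $s,L>0$, $N,M,\Nt\ge1$ and $i\in\{1,2\}$. Let $\w g$ be any empirical classifier, which may be trained on two independent systems of size $N$ per class, observed in continuous time. Then
\begin{enumerate}[label=(\alph*)]
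\item $\displaystyle\sup_{\bb\in\cB^\circ(s,L)^K}\cE_i(\w g,\bb)\ge\fc\big(N^{-s/(2s+d)}+\Delta^{s/2}+\Nt^{-1}\big)$;
\item $\displaystyle\sup_{\bb\in\cB(s,L)^K}\cE_i(\w g,\bb)\ge\fc\big(N^{-s/(2s+d)}+\Delta^{(s\wedge1)/2}+\Nt^{-1}\big)$;
\item for some $\delta=\delta(d,s,L,K)>0$, the supremum in (a) is still at least $\fc N^{-s/(2s+d)}$ when it is restricted to those $\bb$ with $\min_{k\ne k'}\TV(\mu^{b_k},\mu^{b_{k'}})\ge\delta$.
\end{enumerate}
\end{theo}

\begin{corollary}\label{coro:minimax}
For both criteria, the minimax risk over $\cB(s,L)^K$ is of order $r_s(N,\Delta,\Nt)$, for every $s>0$ and $d\ge1$. The same holds over $\cB^\circ(s,L)^K$ if $s\le1$, or if $\Delta\le N^{-2s/(2s+d)}$. In particular, over the bounded Lipschitz kernels of \cite{DDL},
\[
\inf_{\w g}\ \sup_{\bb}\ \cE_i(\w g,\bb)\ \asymp\ N^{-1/3}+\Delta^{1/2}+\Nt^{-1},\qquad i=1,2 .
\]
\end{corollary}

\begin{remark}[Comparison]
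In the model of \cite{DDL}, the rate $N^{-1/3}$ is attainable if and only if $\Delta=O(N^{-2/3})$ and $\Nt^{-1}=O(N^{-1/3})$. It is faster than the rate $N^{-1/4}$ for bivariate Lipschitz regression, which serves as a point of comparison in \cite{DDL}. Kernels that do not depend on $y$ give independent diffusions. For those, with known uniform class proportions, Theorem~\ref{theo:upper} removes the factor $\exp(\sqrt{c\log N})$ from the rate of \cite{DDET}.
\end{remark}

\section{Conclusion and discussion}\label{sec:concl}

Learning to classify mean-field particles has the same minimax rate in $N$ as learning to classify independent diffusions. The time step and the size of the test system contribute two further terms, and neither can be reduced. The results cover two extensions raised in \cite{DDL}: a single training system per class, and higher dimension.

Some questions are not settled here. For the smaller class $\cB^\circ(s,L)$ with $s>1$, and for grids with $\Delta>N^{-2s/(2s+d)}$, we only know that the discretization term lies between $\Delta^{s/2}$ and $\Delta^{1/2}$. Our classifier differs from the spline rule of \cite{DDL}, whose exact rate we do not determine, and we have not studied it numerically. Finally, Theorem~\ref{theo:lower}(c) shows that faster uniform rates need more than a small separation of the classes, in line with an example of \cite{MR}. The optimal rates under a margin condition remain to be found.

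\section{Proofs}\label{sec:proofs}

\subsection{Technical results}

We use the inequalities $\|p-p'\|_1\le2\dH$ and $\dH^2\le\KL$, and Pinsker's inequality $\|P-P'\|_1^2\le2\KL$, see \cite[Section~2.4]{Tsy}. Let $P$ and $P'$ be the laws of two processes started at $0$, with unit diffusion coefficient and bounded drifts $u$ and $u'$ that are progressive functionals of the path. By Girsanov's theorem, the relative entropy of their restrictions to $[0,t]$ is
\begin{equation}\label{eq:girsanov}
\KL_t(P\,|\,P')=\frac12\,\E_P\int_0^t|u_v-u'_v|^2\dd v .
\end{equation}

The following lemma is \cite[Theorem~2.2]{Lac23} for two particles, bounded coefficients and a deterministic initial condition. In the notation of that theorem, $T=1$, $C_0=0$, $M\le4\ell^2$, and $\gamma=2\ell^2$ by Pinsker's inequality.

\begin{lemma}[Lacker]\label{lem:lacker}
Let $a_0$ and $a_1$ be bounded Borel functions with $|a_1|\le\ell$, and consider the system
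\[
\dd X^n_t=\Big(a_0(X^n_t)+\frac1{N-1}\sum_{n'\ne n}a_1(X^n_t,X^{n'}_t)\Big)\dd t+\dd W^n_t,\qquad X_0^n=0,\quad 1\le n\le N.
\]
Let $\tilde\mu$ be the McKean--Vlasov law for the kernel $a_0(x)+a_1(x,y)$, and $\gamma=2\ell^2$. If $N\ge6e^\gamma$, then
\[
\KL\big(\mathrm{Law}(X^1,X^2)\,|\,\tilde\mu^{\otimes2}\big)\le32\,\ell^2(1+\gamma)e^{6\gamma}\Big(\frac8{N^2}+e^{-2N(e^{-\gamma}-2/N)^2}\Big).
\]
\end{lemma}

The lower bounds rest on a linearization of the Girsanov density. Fix a coordinate unit vector $\be\in\R^d$. For a bounded Borel function $f:\R^d\to\R$, set
\[
\mathcal I(f):=\int_0^1f(z_t)\,\be\cdot\dd z_t,\qquad v(f)^2:=\E_\W\big[\mathcal I(f)^2\big]=\E_\W\int_0^1f(z_t)^2\dd t .
\]

\begin{lemma}\label{lem:lin}
Let $|f|\le1$, $0<\eta\le1$ and $b(x,y)=\eta f(x)\be$. Then
\[
\|p^b-1-\eta\mathcal I(f)\|_{L^2(\W)}\le\eta^2,\qquad \|\mathcal I(f)\|_{L^1(\W)}\ge\frac{v(f)^3}2,\qquad
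\TV(\mu^b,\W)\ge\frac{\eta\, v(f)^3}4-\frac{\eta^2}2 .
\]
Moreover, $v(f)\ge1/2$ if $f(x)=\sin(\omega\,\be\cdot x)$ with $\omega\ge1$.
\end{lemma}

\begin{proof}
Under $\W$, the density process satisfies $p_t=1+\eta\int_0^tp_uf(z_u)\,\be\cdot\dd z_u$. It\^o's isometry and Gronwall's lemma give $\E(p_t-1)^2\le e^{\eta^2t}-1\le2\eta^2t$. The remainder $\eta\int_0^1(p_u-1)f(z_u)\,\be\cdot\dd z_u$ therefore has second moment at most $\eta^4$. By It\^o's formula, $\E\,\mathcal I(f)^4\le6\int_0^1t\,\dd t=3$. H\"older's inequality then gives $\E|\mathcal I(f)|\ge v(f)^3/\sqrt3$. The third bound follows from the first two. For the sine, $v(f)^2=\frac12\int_0^1(1-e^{-2\omega^2t})\dd t\ge\frac14$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:maths}}\label{proofs:maths}

\subsubsection{Proof of Proposition~\ref{prop:chaos}}

Write $\mu=\mu^b$ and $\tilde\mu=\mu^{b_{(N)}}$.

\paragraph{Point $(a)$.}
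Let $H_t=\KL_t(P^{b,N}|\mu^{\otimes N})$ and $\Gamma_t=\frac1N\sum_{n}\big(b(X^1_t,X^n_t)-b[X^1_t,\mu_t]\big)$. By \eqref{eq:girsanov} and exchangeability,
\begin{equation}\label{eq:Ht}
H_t=\frac N2\int_0^t\E|\Gamma_u|^2\dd u .
\end{equation}
Each term of the sum defining $\Gamma_t$ is bounded by $2\ell$. Under $\mu^{\otimes N}$ and given $X^1$, the terms with $n\ge2$ are independent and centered. Hoeffding's inequality, applied to each coordinate, provides a constant $C_d$ such that
\[
\E_{\mu^{\otimes N}}\exp\big(N|\Gamma_t|^2/(C_d\ell^2)\big)\le e.
\]
The Donsker--Varadhan inequality then gives $N\E|\Gamma_t|^2\le C_d\ell^2(H_t+1)$ under $P^{b,N}$. By \eqref{eq:Ht} and Gronwall's lemma, $H_1\le e^{C_d\ell^2/2}-1\le\fC\ell^2$.

\paragraph{Point $(b)$.}
For $N=1$ the two laws coincide. For $N\ge2$, the system \eqref{eq:sys} is that of Lemma~\ref{lem:lacker} with $a_0(x)=b(x,x)/N$ and $a_1=(1-1/N)b$. Hence
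\[
H^{(2)}:=\KL\big(\mathrm{Law}(X^1,X^2)\,|\,\tilde\mu^{\otimes2}\big)\le\fC\ell^2/N^2 .
\]
This also holds when $N<6e^{2\ell^2}$, because $H^{(2)}\le\KL(P^{b,N}|\tilde\mu^{\otimes N})\le2N\ell^2$ by \eqref{eq:girsanov}.

By the innovation theorem and exchangeability, $X^1$ has, in its own filtration, the drift $a_0(X^1_t)+\E[a_1(X^1_t,X^2_t)\,|\,X^1_{[0,t]}]$. We apply in turn \eqref{eq:girsanov}, Jensen's inequality to condition on the whole path $X^1$, Pinsker's inequality and the chain rule:
\[
\KL(\nu^{b,N}|\tilde\mu)\le\frac{\ell^2}2\,\E\big\|\mathrm{Law}(X^2|X^1)-\tilde\mu\big\|_1^2
\le\ell^2\,\E\,\KL\big(\mathrm{Law}(X^2|X^1)\,|\,\tilde\mu\big)\le\ell^2H^{(2)}.
\]
The right-hand side is at most $\fC\ell^4/N^2$, and Pinsker's inequality concludes.

\paragraph{Point $(c)$.}
Since $|b_{(N)}-b|\le2L/N$, equation \eqref{eq:girsanov} and Pinsker's inequality give
\[
\KL_t(\tilde\mu|\mu)\le\frac12\int_0^t\Big(\frac{2L}N+L\|\tilde\mu_u-\mu_u\|_1\Big)^2\dd u\le\frac{4L^2}{N^2}+2L^2\int_0^t\KL_u(\tilde\mu|\mu)\,\dd u .
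\]
So $\TV(\tilde\mu,\mu)\le\fC/N$ by Gronwall's lemma, and we add $(b)$.\qed

\subsubsection{Proof of Proposition~\ref{prop:analytic}}

Let $\gamma_\zeta(x)=(2\pi\zeta)^{-d/2}\exp(-|x|^2/(2\zeta))$ for complex $\zeta\neq0$ with $|\arg\zeta|<\pi/4$. In this sector, $\operatorname{Re}(1/\zeta)\ge1/(\sqrt2|\zeta|)$. Therefore $\gamma_\zeta$ and its spatial derivatives are holomorphic in $\zeta$ with values in $L^1=L^1(\R^d;\mathbb C)$, and for some $\kappa=\kappa(d)\ge1$,
\[
\|\gamma_\zeta\|_1\le\kappa,\qquad\sum_{i=1}^d\|\partial_i\gamma_\zeta\|_1\le\kappa|\zeta|^{-1/2}.
\]
Put $\tau=\min\{1,(16\kappa^2L)^{-2}\}$ and $S=\{0<|\zeta|<\tau,\ |\arg\zeta|<\pi/4\}$. Let $\mathcal H$ be the Banach space of bounded holomorphic maps from $S$ to $L^1$, with the supremum norm. Writing $b^{(i)}$ for the coordinates of $b$, define for $f,g\in\mathcal H$
\[
\mathsf B(f,g)(\zeta):=\zeta\int_0^1\sum_{i=1}^d\partial_i\gamma_{(1-u)\zeta}*\Big(b^{(i)}[\cdot,f(u\zeta)]\;g(u\zeta)\Big)\dd u .
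\]
The integrand is holomorphic in $\zeta$, with norm at most $\kappa L\|f\|\|g\|\,((1-u)|\zeta|)^{-1/2}$. Thus $\mathsf B$ is a bilinear map into $\mathcal H$, and
\begin{equation}\label{eq:bilinear}
\|\mathsf B(f,g)\|\le2\kappa L\sqrt\tau\,\|f\|\|g\|\le\frac{\|f\|\|g\|}{8\kappa}.
\end{equation}
Solve \eqref{eq:mkv} on $[0,2]$ and fix $t_*\in[0,1]$. By \eqref{eq:bilinear}, the map $f\mapsto\gamma_\cdot*\mu_{t_*}-\mathsf B(f,f)$ preserves the closed ball of radius $2\kappa$ of $\mathcal H$ and is $\frac12$-Lipschitz on it. Let $f$ be its fixed point.

For a test function $\phi$ and $0<t<\tau$, apply It\^o's formula to $u\mapsto(\gamma_{t-u}*\phi)(\xi_{t_*+u})$ and take expectations. This gives
\[
\mu_{t_*+t}=\gamma_t*\mu_{t_*}-\int_0^t\sum_{i=1}^d\partial_i\gamma_{t-u}*\Big(b^{(i)}[\cdot,\mu_{t_*+u}]\,\mu_{t_*+u}\Big)\dd u .
\]
So $\mu_{t_*+t}$ has a density $q_{t_*+t}$, which solves on $(0,\tau)$ the same equation as $f$. The estimate \eqref{eq:bilinear} also holds for bounded measurable maps from $(0,\tau)$ to $L^1$. Both solutions lie in the ball of radius $2\kappa$, so $q_{t_*+t}=f(t)$ on $(0,\tau)$.

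Given $t\in(0,1]$, take $t_*=t-\tau t/2$. The closed disc with center $\tau t/2$ and radius $\tau t/4$ lies in $S$. Cauchy's estimates yield $\|\partial_t^rq_t\|_1\le2\kappa\,r!\,(4/(\tau t))^r$.\qed

\medskip
The following consequence controls all our discretization errors.

\begin{lemma}\label{lem:freeze}
Let $|b|\le L$, $\psi\in\cB(s,2L)$, and $\dd U_t=u_t\dd t+\dd W_t$ with $|u_t|\le L$. For any points $t'_m\in[t_m,t_{m+1}]$,
\[
\sum_{m=0}^{M-1}\int_{t_m}^{t_{m+1}}\E\big|\psi[U_t,\mu^b_t]-\psi[U_{t_m},\mu^b_{t'_m}]\big|^2\dd t\le\fC\Delta^{s\wedge1}.
\]
\end{lemma}

\begin{proof}
The difference is at most $\fC|U_t-U_{t_m}|^{s\wedge1}+2L\|\mu^b_t-\mu^b_{t'_m}\|_1$. The first term has second moment at most $\fC\Delta^{s\wedge1}$. The second is at most $\fC\min(1,\Delta/t)$. This is trivial for $m=0$, and for $m\ge1$ it follows from Proposition~\ref{prop:analytic}, because $t_m\ge t/2$. Finally, $\int_0^1\min(1,\Delta/t)^2\dd t\le2\Delta$.
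\end{proof}

\subsection{Proof of Proposition~\ref{prop:excess}}

By Proposition~\ref{prop:chaos}(c), $|\cR_{\Nt}(g)-\cR(g)|\le\fC/\Nt$ for every $g$. Hence also $|\cR^*_{\Nt}-\cR^*|\le\fC/\Nt$. For any empirical classifier, it follows that
\begin{equation}\label{eq:transfer}
\big|\cE_i(\w g,\bb)-\E[\cR(\w g)-\cR^*]\big|\le\fC/\Nt,\qquad i=1,2.
\end{equation}
Write $p_k=p^{b_k}$, and let $g^*$ maximize $p_k$. Then $\cR(\w g)-\cR^*=\frac1K\int(p_{g^*}-p_{\w g})\,\dd\W$. For the rule \eqref{eq:ghat} we have $\w p_{g^*}\le\w p_{\w g}$, so that $p_{g^*}-p_{\w g}\le\sum_k|p_k-\w p_k|$ pointwise. It remains to integrate and to use $\|p_k-\w p_k\|_1\le2\dH(\w p_k,p_k)$.\qed

\subsection{Proofs of Section~\ref{sec:inference}}

\subsubsection{Proof of Proposition~\ref{prop:oracle}}

Write $P=P^{b,N}$ and $\mu=\mu^b$, and let $\mathsf M$ be the law on $\Omega^N$ with density $\mathsf L_N$. Since each $\exp F_\Theta$ integrates to one, the first $n$ coordinates have density $\mathsf L_n$ under $\mathsf M$. The ratio $\w p_{(n)}$ of index $n$ in \eqref{eq:phat} is therefore the conditional density of $X^{n+1}$ given $X^1,\dots,X^n$ under $\mathsf M$. Let $\rho_n$ be the same conditional density under $P$. The chain rule gives
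\[
\sum_{n=0}^{N-1}\E\,\KL(\rho_n|\w p_{(n)})=\KL(P|\mathsf M),\qquad
\sum_{n=0}^{N-1}\E\,\KL(\rho_n|p^b)=\KL(P|\mu^{\otimes N}).
\]
We use the convexity of $\dH^2$, the triangle inequality through $\rho_n$, and $\dH^2\le\KL$:
\begin{equation}\label{eq:chain}
\E\,\dH^2(\w p,p^b)\le\frac1N\sum_{n=0}^{N-1}\E\,\dH^2(\w p_{(n)},p^b)\le\frac2N\Big(\KL(P|\mathsf M)+\KL(P|\mu^{\otimes N})\Big).
\end{equation}
By \eqref{eq:ridge} and $\mathsf L_N\ge N^{-2}\mathsf L_N^{D,R}$,
\[
\KL(P|\mathsf M)\le\KL(P|P_\Theta^{\otimes N})+\tfrac12|\Theta|^2+\tfrac d2\,\E\log\det(I+G_N)+2\log N .
\]
On $[t_m,t_{m+1})$, the drifts of the first particle under $P$ and under $P_\Theta^{\otimes N}$ differ by $\Gamma_t+\beta^b(t,X^1_t)-f_\Theta(t_{m+1},X^1_{t_m})$. So \eqref{eq:girsanov}, exchangeability and \eqref{eq:Ht} give
\[
\KL(P|P_\Theta^{\otimes N})\le2\KL(P|\mu^{\otimes N})+N\mathcal A(\Theta).
\]
We insert these bounds in \eqref{eq:chain} and apply Proposition~\ref{prop:chaos}(a).\qed

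\subsubsection{Proof of Proposition~\ref{prop:approx}}

For each $(j,i,a)$, let $l^*=l^*(j,i,a)$ be the largest $l\ge0$ with $2^{ld}\le D/w_{j,i,a}$, and let $l^*=-1$ if there is none. The cubes of $a+[0,1)^d$ allowed by \eqref{eq:index} are those of level at most $l^*$. In all cases,
\begin{equation}\label{eq:lstar}
2^{-(l^*+1)d}<\frac{w_{j,i,a}}D,\qquad\sum_{l=0}^{l^*}2^{ld}\le\frac{2D}{w_{j,i,a}},\qquad\sum_{l=0}^{l^*}2^{ld/2}\le4\Big(\frac D{w_{j,i,a}}\Big)^{1/2}.
\end{equation}
In particular, $\Lambda_{D,R}$ has at most $\fC D$ elements.

\paragraph{Point $(a)$.}
\emph{Expansion in time.} Fix an integer $r>2+3s/d$. The map $u\mapsto q_{2^{-j-2}(3+\cos u)}$ is even and $2\pi$-periodic, with values in $L^1$. By Proposition~\ref{prop:analytic}, its derivatives up to order $r$ are bounded uniformly in $j$. Integrating by parts, its cosine coefficients satisfy $\|q_{j,i}\|_1\le\fC(1+i)^{-r}$. With $g_{j,i}:=b[\cdot,q_{j,i}]$ we obtain
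\[
\beta^b(t,x)=\sum_{i\ge0}T_{j,i}(t)\,g_{j,i}(x)\quad\text{for }t\in I_j,\qquad\|g_{j,i}\|_{C^s}\le\fC(1+i)^{-r}.
\]

\emph{Expansion in space.} For $g\in C^s$, let $\Pi_lg$ be equal, on each cube $Q$ of level $l$, to the Taylor polynomial of $g$ of degree $R-1$ at $x_Q$. Let $\Pi_{-1}g=0$. Then $\|g-\Pi_lg\|_\infty\le\fC\|g\|_{C^s}2^{-ls}$ for all $l\ge-1$. On a cube $Q$ of level $l$, the function $\Pi_lg-\Pi_{l-1}g$ is a polynomial of degree less than $R$, bounded by $\fC\|g\|_{C^s}|Q|^{s/d}$. By equivalence of norms on polynomials, its coefficients in the monomials $(2^l(x-x_Q))^\alpha$ obey a bound of the same form.

Define
\[
f(t,x):=\sum_{i\ge0}T_{j,i}(t)\,\big(\Pi_{l^*(j,i,a)}g_{j,i}\big)(x),\qquad t\in I_j,\quad x\in a+[0,1)^d .
\]
Writing $\Pi_{l^*}=\sum_{l=0}^{l^*}(\Pi_l-\Pi_{l-1})$ shows that $f=f_\Theta$ for a matrix $\Theta$ whose rows satisfy
\[
|\Theta_\lambda|\le\frac{\fC\,|Q|^{s/d}}{\sqrt{D/N}\,(D|Q|)^R}=\fC\,\Big(\frac N{D^{1+2s/d}}\Big)^{1/2}(D|Q|)^{s/d-R}\le\fC .
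\]
Here we used $D^{1+2s/d}\ge N$, $D|Q|\ge1$ and $R\ge s$. Hence $|\Theta|^2\le\fC D$.

\emph{Error.} By the first inequality in \eqref{eq:lstar}, for $t\in I_j$ and $x\in a+[0,1)^d$,
\[
|\beta^b-f|(t,x)\le\fC\sum_{i\ge0}(1+i)^{-r}\Big(\frac{w_{j,i,a}}D\Big)^{s/d}\le\fC D^{-s/d}(1+j)^{3s/d}(1+|x|)^{3s}.
\]
At most $2^{-j}/\Delta$ of the points $t_1,\dots,t_M$ lie in $I_j$, and $|X^1_t|\le L+|W^1_t|$. Therefore
\[
\Delta\sum_{m=0}^{M-1}\E|\beta^b-f|^2(t_{m+1},X^1_{t_m})\le\fC D^{-2s/d}\sum_{j\ge0}2^{-j}(1+j)^{6s/d}\le\fC D^{-2s/d}.
\]
Lemma~\ref{lem:freeze}, with $\psi=b$, $U=X^1$ and $t'_m=t_{m+1}$, now gives the bound on $\mathcal A(\Theta)$.

\paragraph{Point $(b)$.}
Let $\pi:=\frac1M\sum_{m<M}\mathrm{Law}(X^1_{t_m})$, a probability measure on $\R^d$. For $\lambda=(j,i,Q,\alpha)$ we have $\E(G_N)_{\lambda\lambda}\le(D|Q|)^{2R}D\pi(Q)$. By the inequalities of Hadamard and Jensen,
\[
\E\log\det(I+G_N)\le\sum_{\lambda\in\Lambda_{D,R}}\log\big(1+(D|Q|)^{2R}D\pi(Q)\big).
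\]
Fix $(j,i,a,\alpha)$ and $0\le l\le l^*$. The $2^{ld}$ cubes of level $l$ in $a+[0,1)^d$ have total $\pi$-mass at most one. By concavity of the logarithm, their contribution is at most
\[
2^{ld}\log\big(1+(D2^{-ld})^{2R+1}\big)\le\fC\,2^{ld}(D2^{-ld})^{1/2}=\fC\sqrt D\;2^{ld/2}.
\]
By \eqref{eq:lstar}, the sum over $l$ is at most $\fC Dw_{j,i,a}^{-1/2}$. The sum over $(j,i,a,\alpha)$ is then at most $\fC D$.\qed

\subsubsection{Proof of Corollary~\ref{coro:drift}}

Since $L^2(\W)$ is separable, there is a sequence in $\cB(s,L)$ whose densities are $\dH$-dense in $\{p^b:b\in\cB(s,L)\}$. Let $\w b$ be its first term that minimizes $b'\mapsto\dH(p^{b'},\w p)$ up to $1/N$. Then $\dH(p^{\w b},p^b)\le2\dH(\w p,p^b)+1/N$. By Theorem~\ref{theo:density}, it suffices to prove that for all $b,b'\in\cB(s,L)$,
\begin{equation}\label{eq:stab}
\|b'-b\|_\star^2\le\fC\big(\dH^2(p^b,p^{b'})+\Delta^{s\wedge1}\big).
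\end{equation}
Let $\mathsf V(z)=\int_0^1|\beta^b-\beta^{b'}|^2(t,z_t)\dd t$, so that $\mathsf V\le4L^2$. Let $\bar\mu$ be the law of the diffusion with drift $(\beta^b+\beta^{b'})/2$, and $\bar p$ its density. Girsanov's formula gives $(p^bp^{b'})^{1/2}=\bar p\,e^{-\mathsf V/8}$. Hence
\[
\dH^2(p^b,p^{b'})=2\,\E_{\bar\mu}[1-e^{-\mathsf V/8}]\ge\fc\,\E_{\bar\mu}\mathsf V .
\]
Next, $p^b\le2\bar p+2(\sqrt{p^b}-\sqrt{\bar p})^2$ and $\dH^2(\bar p,p^b)\le\KL(\bar\mu|\mu^b)=\E_{\bar\mu}\mathsf V/8$. It follows that
\[
\E_{\mu^b}\mathsf V\le(2+L^2)\,\E_{\bar\mu}\mathsf V\le\fC\,\dH^2(p^b,p^{b'}).
\]
Finally, $(b'-b)[x,\mu^b_t]=(\beta^{b'}-\beta^b)(t,x)+b'[x,\mu^b_t-\mu^{b'}_t]$, and the last term has norm at most $2L\,\dH(p^b,p^{b'})$. So $\E_{\mu^b}\int_0^1|(b'-b)[z_t,\mu_t^b]|^2\dd t\le\fC\,\dH^2(p^b,p^{b'})$. Lemma~\ref{lem:freeze}, with $\psi=b'-b$, $U=\xi$ and $t'_m=t_m$, gives \eqref{eq:stab}.\qed

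\subsection{Proof of Theorem~\ref{theo:lower}}

We write $\langle b,b'\rangle$ for the configuration $b_1=b$, $b_2=\dots=b_K=b'$. Suppose that the test path has law $\nu$ under $b$ and law $\nu'$ under $b'$. A rule $g$ with $A=\{g=1\}$ has risk
\begin{equation}\label{eq:two}
1-\frac{1+\nu(A)-\nu'(A)}K,\qquad\text{and the Bayes risk is}\qquad1-\frac{1+\TV(\nu,\nu')}K .
\end{equation}
If the kernels do not depend on $y$, then the particles are independent, $\nu^{b,n}=\mu^b$ for all $n$, and $\cE_1=\cE_2$. This is the case in Steps 1, 2 and 5. In each step, $\epsilon\in(0,1]$ is a small constant depending only on $(d,s,L,K)$. The kernels of Steps 1--3 have $C^s(\R^{2d})$-norm at most $\fC\epsilon$, so they belong to $\cB^\circ(s,L)$.

\paragraph{Step 1: the training size.}
We use a hypercube in the manner of Assouad. Let $n_0=\lceil N^{1/(2s+d)}\rceil$, $J=n_0^d$ and $\eta=\epsilon n_0^{-s}$, so that $N\eta^2/J\le\epsilon^2$. Split $[1,2]^d$ into $J$ equal cubes with lower corners $x_j$. Fix a smooth nonzero function $\phi$ with $0\le\phi\le1$ and support in $(0,1)^d$, and put $\phi_j(x)=\phi(n_0(x-x_j))$. For $\sigma\in\{-1,1\}^J$, define
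\[
f_\sigma=\sum_{j=1}^J\sigma_j\phi_j,\qquad b^\sigma(x,y)=\eta f_\sigma(x)\be,\qquad p_\sigma=p^{b^\sigma}.
\]
The occupation density $\int_0^1\gamma_t(x)\dd t$ of $\W$ is bounded above and below on $[1,2]^d$. Hence $\fc/J\le v(\phi_j)^2\le\fC/J$ and, the supports being disjoint, $v(f_\sigma)\ge\fc$.

Draw $\sigma$ uniformly, and let $\P_\sigma$ be the law of the learning sample in the configuration $\langle b^\sigma,0\rangle$. With $A=\{\w g=1\}$, formula \eqref{eq:two} shows that $K$ times the average excess risk equals
\begin{equation}\label{eq:avg}
\E\,\TV(\mu^{b^\sigma},\W)-\E\int_A(p_\sigma-1)\,\dd\W .
\end{equation}
By Lemma~\ref{lem:lin}, the first term is at least $\fc\eta-\eta^2$. Let $\bar\sigma_j$ be the conditional mean of $\sigma_j$ given the learning sample. Since $A$ is a function of that sample, conditioning and Lemma~\ref{lem:lin} give
\begin{equation}\label{eq:second}
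\E\int_A(p_\sigma-1)\,\dd\W\le\eta\,\E\,v\Big(\sum_j\bar\sigma_j\phi_j\Big)+\eta^2\le\fC\eta\Big(\frac1J\sum_j\E|\bar\sigma_j|\Big)^{1/2}+\eta^2 .
\end{equation}
Now $\E|\bar\sigma_j|$ is the total variation distance between the laws of the sample given $\sigma_j=1$ and given $\sigma_j=-1$. By convexity, it is at most $\E\,\TV(\P_\sigma,\P_{\sigma^{(j)}})$, where $\sigma^{(j)}$ is $\sigma$ with its $j$th sign flipped. The sample contains at most $2N$ independent paths of class 1, so \eqref{eq:girsanov} yields
\[
\sum_j\KL(\P_\sigma|\P_{\sigma^{(j)}})\le4N\eta^2\,\E_{\mu^{b^\sigma}}\int_0^1\sum_j\phi_j(z_t)^2\dd t\le4N\eta^2 .
\]
By the inequalities of Pinsker and Jensen, $\frac1J\sum_j\E|\bar\sigma_j|\le(2N\eta^2/J)^{1/2}\le\sqrt2\,\epsilon$. Thus \eqref{eq:avg} is at least $\eta(\fc-\fC\sqrt\epsilon-2\epsilon)$, with constants that do not depend on $\epsilon$. For $\epsilon$ small, this is at least $\fc N^{-s/(2s+d)}$.

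\paragraph{Step 2: the time step.}
Let $\omega=512$, $f(x)=\sin(\omega\,\be\cdot x/\sqrt\Delta)$ and $\eta=\epsilon(\sqrt\Delta/\omega)^s$. Consider $\langle b,0\rangle$ with $b(x,y)=\eta f(x)\be$. Lemma~\ref{lem:lin} gives $\TV(\mu^b,\W)\ge\eta/32-\eta^2/2$. Let $\cG$ be the $\sigma$-field generated by $z_{t_0},\dots,z_{t_M}$. For $A\in\cG$, the same lemma gives
\begin{equation}\label{eq:grid}
\mu^b(A)-\W(A)\le\tfrac12\big\|\E_\W[p^b|\cG]-1\big\|_1\le\tfrac\eta2\big\|\E_\W[\mathcal I(f)|\cG]\big\|_2+\tfrac{\eta^2}2 .
\end{equation}
Under $\W$, the processes $B^m_u=\Delta^{-1/2}\be\cdot(z_{t_m+u\Delta}-z_{t_m})$, $u\in[0,1]$, are independent Brownian motions, and
\[
\mathcal I(f)=\sqrt\Delta\sum_{m=0}^{M-1}\operatorname{Im}\Big(e^{\ii\omega\,\be\cdot z_{t_m}/\sqrt\Delta}\int_0^1e^{\ii\omega B^m_u}\dd B^m_u\Big).
\]
Given $\cG$, the process $B^m$ is a Brownian bridge to $y=B^m_1$. Its drift is $(y-B^m_u)/(1-u)$, and $B^m_u\sim\mathcal N(uy,u(1-u))$. The conditional mean of the last stochastic integral is therefore
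\[
\chi(y)=\int_0^1\E\Big[e^{\ii\omega B^m_u}\,\frac{y-B^m_u}{1-u}\,\Big|\,B^m_1=y\Big]\dd u=\int_0^1(y-\ii\omega u)\,e^{\ii\omega uy-\omega^2u(1-u)/2}\,\dd u .
\]
Since $\int_0^1e^{-\omega^2u(1-u)/2}\dd u\le8/\omega^2$, we get $|\chi(y)|\le8(|y|+\omega)/\omega^2$, and so $\|\chi(B^m_1)\|_2\le16/\omega$. The variable $\chi(B^m_1)$ is centered and independent of the path up to time $t_m$. The $M$ terms of $\E_\W[\mathcal I(f)|\cG]$ are thus orthogonal, and their sum has $L^2$-norm at most $16/\omega=1/32$. By \eqref{eq:two} and \eqref{eq:grid}, every $\cG$-measurable rule has excess risk at least $(\eta/64-\eta^2)/K$. For $\epsilon\le1/128$, this is at least $\fc\Delta^{s/2}$.

\paragraph{Step 3: the size of the test system.}
Write $n=\Nt$, and let
\[
b(x,y)=\epsilon\sin(\be\cdot y)\,\be,\qquad b'(x,y)=\frac\epsilon n\sin(\be\cdot x)\,\be,\qquad\nu=\nu^{b,n}.
\]
The laws $\W$ and $\mu^{b'}$ are invariant under $z\mapsto-z$, so $\sin(\be\cdot z_t)$ has mean zero under both. By uniqueness for \eqref{eq:mkv}, $\mu^b=\W$ and $\mu^{b_{(n)}}=\mu^{b'}$. Proposition~\ref{prop:chaos}(b) and Lemma~\ref{lem:lin} give, for $\epsilon$ small,
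\begin{equation}\label{eq:finite}
\TV(\nu,\mu^{b'})\le\frac{\fC\epsilon^2}n\le\frac\epsilon{128n},\qquad\TV(\mu^{b'},\W)\ge\frac\epsilon{64n},\qquad\text{hence}\quad\TV(\nu,\W)\ge\frac\epsilon{128n}.
\end{equation}

For $\cE_2$, consider $\langle b,b'\rangle$. The test laws are $\nu$ and $\mu^{b'}$, whereas the mean-field laws are $\W$ and $\mu^{b'}$. By \eqref{eq:two} and \eqref{eq:finite}, every rule $g$ satisfies
\[
\cR_n(g)-\cR^*\ge\frac{\TV(\W,\mu^{b'})-\TV(\nu,\mu^{b'})}K\ge\frac\epsilon{128Kn}.
\]

For $\cE_1$, consider $\langle b,0\rangle$ and $\langle0,b\rangle$. By \eqref{eq:two}, the excess risks of any fixed rule in these two configurations are nonnegative and add up to $2\TV(\nu,\W)/K$. In both configurations, Proposition~\ref{prop:chaos}(a) shows that the law of the learning sample has relative entropy at most $\fC\epsilon^2$ with respect to a product of Wiener measures, whatever $N$ is. For $\epsilon$ small, the two laws of the learning sample are thus at total variation distance at most $1/2$. Integrating against their minimum, which has mass at least $1/2$, we obtain
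\[
\cE_1(\w g,\langle b,0\rangle)+\cE_1(\w g,\langle0,b\rangle)\ge\frac{\TV(\nu,\W)}K\ge\frac\epsilon{128Kn}.
\]
Steps 1--3 prove $(a)$.

\paragraph{Step 4: proof of $(b)$.}
Let $h=\sqrt\Delta/12$, $\epsilon=L\wedge1$ and $b(x,y)=\epsilon\cos(\be\cdot y/h)\be$. This kernel belongs to $\cB(s,L)$ for every $s$. Its mean-field drift is a deterministic function $\theta(t)\be$, and the Gaussian characteristic function gives
\[
\theta(t)=\epsilon\,e^{-t/(2h^2)}\cos\Big(\frac1h\int_0^t\theta(u)\dd u\Big).
\]
Thus $\int_0^1|\theta|\le2\epsilon h^2$. The cosine is then at least $1/2$, so that $\|\theta\|_{L^2}\ge\epsilon h/3$. Let $\bar\theta$ be the function obtained by averaging $\theta$ over each grid interval. Then $\|\bar\theta\|_{L^2}\le\Delta^{-1/2}\int_0^1|\theta|\le\epsilon h/6$.

The law $\mu^b$ is a deterministic shift of $\W$. With $\Phi$ the standard normal distribution function,
\[
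\TV(\mu^b,\W)=2\Phi(\|\theta\|_{L^2}/2)-1,\qquad\sup_{A\in\cG}\big(\mu^b(A)-\W(A)\big)=2\Phi(\|\bar\theta\|_{L^2}/2)-1 .
\]
As $\|\theta\|_{L^2}\le1$, these two numbers differ by at least $\fc\sqrt\Delta$. Let $\mathcal S$ be the supremum in $(b)$. Applying \eqref{eq:two} and \eqref{eq:transfer} to $\langle b,0\rangle$ gives $\mathcal S\ge\fc\sqrt\Delta-\fC/\Nt$. By $(a)$, $1/\Nt\le\fC\mathcal S$. Hence $\mathcal S\ge\fc\sqrt\Delta$, which together with $(a)$ proves $(b)$.

\paragraph{Step 5: proof of $(c)$.}
We modify Step 1. By Lemma~\ref{lem:lin}, $\|\mathcal I(f_\sigma)\|_1\ge c_0$ for a constant $c_0>0$ that does not depend on $\epsilon$, $N$ or $\sigma$. Choose a closed ball containing $[1,2]^d$, so large that the event $E$ that the path stays in it satisfies $\W(E^c)\le c_0^2/4$. Choose a smooth nonzero vector field $u$, compactly supported outside this ball, with $K\|u\|_{C^s}\le L/2$. The diffusions with drifts $ku$, $k\in\cY$, have distinct laws. Let $2\delta$ be the smallest total variation distance between two of them.

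Take $b_1(x,y)=u(x)+\eta f_\sigma(x)\be$, and $b_k(x,y)=ku(x)$ for $k\ge2$. By \eqref{eq:girsanov} and Pinsker's inequality, the term $\eta f_\sigma\be$ moves the law of class 1 by at most $\epsilon/2$ in total variation. For $\epsilon$ small, the kernels therefore lie in $\cB^\circ(s,L)$ and the classes are $\delta$-separated.

On $E$ we have $p^{b_1}=p_\sigma$ and $p^{b_k}=1$ for $k\ge2$, almost surely. The excess risk is the integral of a nonnegative function, so we may restrict it to $E$:
\[
K\big(\cR(\w g)-\cR^*\big)\ge\int_E(p_\sigma-1)_+\dd\W-\int_{A\cap E}(p_\sigma-1)\,\dd\W .
\]
We average over $\sigma$ and the learning sample. By Lemma~\ref{lem:lin}, the symmetry $\sigma\mapsto-\sigma$ and the Cauchy--Schwarz inequality, the first term has mean at least
\[
\frac\eta2\,\E\int_E|\mathcal I(f_\sigma)|\,\dd\W-\eta^2\ge\frac\eta2\big(c_0-\W(E^c)^{1/2}\big)-\eta^2\ge\frac{c_0\eta}4-\eta^2 .
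\]
The second term has mean at most $\fC\eta\sqrt\epsilon+\eta^2$. Indeed, \eqref{eq:second} applies with $A\cap E$ in place of $A$, and the entropy bound of Step 1 is not affected by $u$. Taking $\epsilon$ small completes the proof.\qed

\end{document}
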